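\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand*{\qedsymbol}{\(\lozenge\)}}{\end{proof}}

\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathbb M}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bs}{\setminus}
\newcommand{\pre}{\vartriangleleft}

\title{Counting substructures of countable structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

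\begin{document}

\begin{abstract}
We show that a countable structure in a finite relational language has either countably many or $\cont$ substructures up to isomorphism, and we describe those with countably many. This solves a problem of Pouzet that had been settled for binary languages and for stable structures. The proof removes ordered families of tuples until only finitely many types support infinite arrays.
\end{abstract}

\maketitle

\section{Introduction}

A countable relational structure has at most $\cont$ substructures up to isomorphism, and even an infinite path attains this bound. Structures with fewer should therefore be very special, and Pouzet asked what they are.

\begin{problem}[Pouzet, see \cite{MS}]
Characterize the countable relational structures that have only countably many substructures, up to isomorphism.
\end{problem}

Macpherson and Schmerl \cite{MS} solved the problem for finite binary languages. They treated stable structures, where the answer is cellularity in the sense of \cite{Sch}, then linear orders, and then combined the two. Laskowski and Mayer \cite{LM} extended the first step to all finite relational languages: a countable atomically stable structure has fewer than $\cont$ substructures exactly when it is cellular. They also showed that this fails in infinite languages. Structures with finitely many substructures of a given infinite size are studied in \cite{KN, GPW}, and infinite substructures of much larger structures in \cite{MMS}.

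To our knowledge, the unstable case has remained open in every arity above two, as has the question of whether the number of substructures can lie strictly between $\aleph_0$ and $\cont$. Combining cellular structures with linear orders on elements is no longer enough.

\begin{example}\label{ex:pairs}
Let $M$ be the union of disjoint $k$-tuples $c_0,c_1,\dots$, with one $2k$-ary relation that holds of $c_sc_t$ for $s<t$ and of nothing else. (A similar structure appears in \cite[\S3]{BL}.) A substructure is determined by the number of tuples $c_t$ that it contains and the number of its remaining points, so there are countably many. The structure is unstable, but for $k\ge2$ every quantifier-free formula in one variable defines a finite or cofinite set.
\end{example}

Here the order is seen by the tuples $c_t$ and by none of their proper parts. We call such a family a \emph{strand}, and we call a structure \emph{order-cellular} if it is the disjoint union of a finite set and finitely many strands. The precise definitions are in \S\ref{sec:strands}. Our main theorem solves Pouzet's problem for all finite relational languages.

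\begin{theorem}[Theorem \ref{thm:main2}]\label{thm:main}
Let $M$ be a countable structure in a finite relational language. The following are equivalent.
\begin{enumerate}
\item $M$ has countably many substructures, up to isomorphism.
\item $M$ has fewer than $\cont$ substructures, up to isomorphism.
\item $M$ is order-cellular, and the strands can be indexed by finite sums of countable ordinals, orders $\omega^n\cdot\omega^*$ with $n<\omega$, and reverses of these.
\end{enumerate}
\end{theorem}

The theorem remains true for infinite languages of bounded arity (Corollary \ref{cor:bounded}). For hypergraphs, the ordered strands disappear.

\begin{corollary}[Corollary \ref{cor:hyper2}]
Up to isomorphism, a countable uniform hypergraph has countably many induced subhypergraphs if it is cellular, and $\cont$ otherwise.
\end{corollary}

The proof is self-contained, and in particular reproves the theorem of \cite{LM}. Several ingredients have earlier sources. Types supporting infinite arrays were used by Laskowski and Terry \cite{LT} to characterize mutual algebraicity. The device of working with the shortest tuples at which mutual algebraicity fails, so that a tuple assembled from proper parts of them cannot detect an order, is due to Braunfeld and Laskowski \cite[\S3]{BL}. Strands of singletons are a form of Fra\"iss\'e's chainability, and order-cellular structures are close to Pouzet's almost multichainable structures; see \cite{Pou} for both. The decomposition in \S\ref{sec:finite} is a finitary relative of Shelah's decompositions along finitely satisfiable types \cite{She}.

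\subsection{Proof sketch}
The main task is to show that a structure with fewer than $\cont$ substructures is order-cellular. Three examples show what has to be handled.
\begin{enumerate}
\item Let $M$ be an infinite path. We may keep separated subpaths whose lengths form any prescribed set. This gives $\cont$ substructures.
\item Let $M$ be $(\omega,<)$ with a predicate for the even numbers. By deleting even numbers, we may prescribe how many of them precede each odd number. This again gives $\cont$ substructures.
\item Let $M$ be the ordinal $\omega^2$. There are only countably many substructures, but infinitely many non-algebraic types over $M$.
\end{enumerate}
When only finitely many types over $M$ support infinite arrays, the first two examples account for all obstructions. We show this in \S\ref{sec:finite}. The third example shows that we cannot assume this finiteness. In \S\ref{sec:wide} we prove that wherever it first fails, there is a strand. The argument places any would-be counterexample inside a substructure to which \S\ref{sec:finite} applies. In \S\ref{sec:general}, compactness lets us remove finitely many strands and continue with longer tuples.

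\section{Conventions and background}

We fix the following for the whole paper, except in Corollary \ref{cor:bounded} and \S\ref{sec:open}.

\medskip
\noindent{\bf Structures are countable, apart from saturated extensions, and the language is finite and relational, with arities at most $r$, where $r\ge2$.}

\medskip
\noindent{\bf Formulas, types and indiscernibility are quantifier-free.}
\medskip

Lower case letters often denote tuples, which we identify with their ranges when convenient. Juxtaposition denotes union or concatenation. We write $a\equiv_W b$ for $\tp(a/W)=\tp(b/W)$. If $c$ is a $k$-tuple and $T\subseteq[k]=\{1,\dots,k\}$, then $c^T$ is the corresponding subtuple. Over a finite set there are finitely many types of each length, and each is given by one formula.

We say that $M$ has \emph{few substructures} if it has fewer than $\cont$ up to isomorphism. This passes to substructures. For finite $F\subseteq M$, it also implies that the substructures containing $F$ fall into fewer than $\cont$ classes under isomorphisms fixing $F$ pointwise, since $F$ has only countably many possible images in a given substructure.

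\begin{definition}
A \emph{limit type} of $M$ is the type over $M$ of a tuple of distinct elements of $\MM\bs M$, for some $\MM\succ M$. We say that $M$ \emph{has finitely many limit types} if it has finitely many of length at most $r$.
\end{definition}

By compactness, the limit types are the limits of the types over $M$ of sequences of pairwise disjoint tuples of distinct elements of $M$. In the terminology of \cite{LT}, they support infinite arrays.

\begin{lemma}\label{lem:far}
Let $\MM\succ M$ be $\aleph_1$-saturated, $W\subseteq\MM$ finite, and $m\in\omega$. There is a finite $G\subseteq M$ such that the type over $W$ of any tuple of at most $m$ distinct elements of $M\bs G$ has infinitely many pairwise disjoint realizations in $M$. Hence this type is also realized by a tuple from $\MM\bs M$.
\end{lemma}
\begin{proof}
Finitely many types are involved. For each one without such realizations, put a maximal disjoint family of its realizations in $M$ into $G$. The last statement follows by saturation.
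\end{proof}

We write $I^*$ for the reverse of a linear order $I$, and $I\cdot J$ for the sum of $J$ copies of $I$. Let $\zeta=\omega^*+\omega$, and put
\[\Lambda_1=\zeta+\zeta+\zeta+\cdots,\qquad \Lambda_2=\omega^*+(\omega^2)^*+(\omega^3)^*+\cdots.\]

\begin{definition}
A countable linear order is \emph{slender} if it is a finite sum of orders each of which is, up to reversal, an ordinal or $\omega^n\cdot\omega^*$ for some $n<\omega$.
\end{definition}

The linear orders with countably many suborders were determined by Macpherson and Schmerl \cite[Theorem 2]{MS}. We derive their result in the form we need.

\begin{proposition}\label{prop:orders}\leavevmode
\begin{enumerate}
\item A slender order has countably many suborders up to isomorphism, and they are slender.
\item If a countable order is not slender, then it or its reverse embeds $\Lambda_1$ or $\Lambda_2$.
\item Each $\Lambda_i$ has countably many initial segments. It has $\cont$ pairwise non-isomorphic suborders that avoid its first summand and have no greatest element.
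\end{enumerate}
\end{proposition}
\begin{proof}
(1) It suffices to consider a suborder of $\omega^n\cdot\omega^*$. This is an ordinal or an $\omega^*$-sum of non-zero ordinals. In the second case, let $m$ be greatest such that infinitely many summands are at least $\omega^m$. As $\beta+\omega^m=\omega^m$ for $\beta<\omega^m$, the sum is $\omega^m\cdot\omega^*+\alpha$ for some $\alpha<\omega^{n+1}$.

(2) Suppose that neither $I$ nor $I^*$ embeds either $\Lambda_i$. Consider a suborder $C_0+C_1+\cdots$ of $I$ with each $C_j$ slender. As $\Lambda_1$ does not embed, either almost all $C_j$ are well-ordered, or almost all $C_j^*$ are. In the first case a tail of the sum is an ordinal. In the second, as $\Lambda_2$ does not embed, there is $n$ such that almost all $C_j$ embed in $(\omega^n)^*$, and then a tail embeds in $(\omega^n)^*\cdot\omega$. So the sum is slender. The same holds for $\omega^*$-sums.

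Call two points equivalent if the interval between them is slender. The classes are convex, and they are slender by the previous paragraph. So no two classes are adjacent. If there were more than one, then $I$ would embed $\mathbb Q$, and hence $\Lambda_1$.

(3) The first statement is clear. For $\Lambda_1$, take the sums $L_1+L_2+\cdots$ with $L_j\in\{\omega,\zeta\}$. The $L_j$ are recovered as the classes of points at finite distance. For $\Lambda_2$, take $\sum_{j}(\omega^{n_j})^*$ with $2\le n_0<n_1<\cdots$. The set of points below a given point has type $(\omega^{n_j}+\dots+\omega^{n_0})^*$ for some $j$, and every $j$ occurs, so the sequence $(n_j)$ is recovered.
\end{proof}

\section{Strands}\label{sec:strands}

This section defines the pieces of our decomposition, and counts the substructures of a structure built from them.

\begin{definition}\label{def:strand}
Let $\CC=(c_t:t\in I)$ be a family of pairwise disjoint $k$-tuples of distinct elements of $M$, called \emph{cells}, where $I$ is an infinite linear order. We call $\CC$ a \emph{$k$-strand} of $M$ if, for all distinct $s,t\in I$, all $T\subseteq[k]$, and all finite $W\subseteq M\bs c_sc_t$,
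\[c_s^T\equiv_W c_t^T,\]
except possibly when $T=[k]$ and $W$ contains a cell $c_v$ with $v$ strictly between $s$ and $t$. The strand is \emph{symmetric} if the exception is never needed, and \emph{strict} otherwise.
\end{definition}

It is enough to check sets $W$ of size less than $r$. We may reverse $I$, or re-enumerate all cells by one permutation of $[k]$. An infinite convex subfamily of a strand is a strand. A symmetric strand remains one under any ordering of $I$.

\begin{definition}
$M$ is \emph{order-cellular} if it is the disjoint union of a finite set $K$ and the cells of finitely many strands of $M$. It is \emph{cellular} if the strands can all be taken symmetric.
\end{definition}

By the next lemma, the second notion is the usual one. We can always enlarge $K$ to contain a given finite set: remove the cells that meet this set, split each strand into the remaining convex pieces, and add the finite pieces and the removed cells to $K$.

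For a strand $\CC$ and $A\subseteq M$, let $\supp(A)=\{t:c_t\cap A\ne\emptyset\}$. An injection $\sigma\colon\supp(A)\to I$ induces a map on $A$, which sends each entry of $c_t$ to the corresponding entry of $c_{\sigma(t)}$ and fixes $A\bs\bigcup\CC$. We call this map a \emph{move} if $\CC$ is symmetric or $\sigma$ is increasing on $\{t:c_t\subseteq A\}$.

\begin{lemma}\label{lem:move}
Every move is an embedding of $A$ into $M$.
\end{lemma}
\begin{proof}
We may assume that $A$ is finite. We shift one set $A\cap c_t$ at a time, always to an unoccupied index. If $\CC$ is symmetric, first shift everything to indices outside the domain and range of $\sigma$, and then to the targets. In general, do this with the proper parts of cells, and between the two stages deal with the cells $c_{t_1},\dots,c_{t_m}\subseteq A$, where $t_1<\dots<t_m$. For $i=1,\dots,m$, shift the $i$th cell to $\min(t_i,\sigma(t_i))$. Then, for $i=m,\dots,1$, shift it to $\sigma(t_i)$. No whole cell crosses another, so each step is covered by Definition \ref{def:strand}.
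\end{proof}

\begin{proposition}\label{prop:upper}
If $M$ is order-cellular and its strands have slender index orders, then $M$ has countably many substructures up to isomorphism.
\end{proposition}
\begin{proof}
Given $Y\subseteq M$, record $Y\cap K$. For each strand, record the order type of $\{t:c_t\subseteq Y\}$ and, for each non-empty proper $T$, the number of $t$ with $Y\cap c_t=c_t^T$. By Proposition \ref{prop:orders} there are countably many possible records. Two sets with the same record are related by one move in each strand.
\end{proof}

In a strict strand, both the cells and their order can be recognized from parameters.

\begin{lemma}\label{lem:rec}
Let $\CC$ be a strict $k$-strand. Then $2k\le r$, and there is a finite $E\subseteq M\bs\bigcup\CC$ with the following properties.
\begin{enumerate}
\item No infinite subfamily of $\CC$ is totally indiscernible over $E$. In particular, infinite convex subfamilies are strict.
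\item If $t_{-r}<\dots<t_r$ and $W=E\cup\bigcup_{i\ne0}c_{t_i}$, then every tuple $u\equiv_W c_{t_0}$ from $M$ enumerates a cell $c_t$ with $t_{-1}<t<t_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $s<t$ and an atomic formula that distinguishes $c_s$ from $c_t$, whose set of parameters $W_0$ is disjoint from both. All $k$ variables must occur in it, so $|W_0|\le r-k$. After a move, we may assume that there is an index outside $\supp(W_0)$ between any two cells contained in $W_0$. Going from $s$ to $t$ across one such cell at a time, we may then assume that exactly one cell $c_v\subseteq W_0$ lies between $c_s$ and $c_t$. Thus $2k\le r$, and $W_0\bs c_v$ meets at most $r-2$ cells. Put $E=W_0\bs\bigcup\CC$.

Given $t_{-r}<\dots<t_r$, there is a move sending $s,v,t$ to $t_{-1},t_0,t_1$, and the rest of $\supp(W_0)$ to indices $t_i$ with $|i|\ge2$. So, with $W'=E\cup\bigcup_{|i|\ge2}c_{t_i}$, we have
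\[c_{t_{-1}}\not\equiv_{W'c_{t_0}}c_{t_1}.\]
This gives (1). If $u\equiv_Wc_{t_0}$, then $u$ is disjoint from $W$ and $c_{t_{-1}}\not\equiv_{W'u}c_{t_1}$. Hence $W'u$ contains a cell strictly between $c_{t_{-1}}$ and $c_{t_1}$. This cell is disjoint from $W'$, so $u$ enumerates it.
\end{proof}

\begin{proposition}\label{prop:slender}
If $M$ has few substructures, then every strict strand of $M$ has a slender index order.
\end{proposition}
\begin{proof}
Suppose not. After reversing the index order if necessary, it contains a copy of some $\Lambda_i$. Take $E$ from Lemma \ref{lem:rec}, and $t_{-r}<\dots<t_0$ in the first summand of this copy. Put $F_0=Ec_{t_{-r}}\cdots c_{t_{-1}}$ and $F=F_0c_{t_0}$. For each of the $\cont$ suborders $J$ given by Proposition \ref{prop:orders}(3), let $Y_J=F\cup\bigcup_{t\in J}c_t$.

Each $Y_J$ has countably many limit types. Indeed, a sequence of disjoint tuples has a subsequence whose terms meet the cells in one fixed pattern, and along which the index of the $j$th cell met is monotone for each $j$. By Lemma \ref{lem:move}, the limit is determined by the pattern and the cuts of $J$ that these indices approach.

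Let $q_J$ be the limit type of $c_{\bar s}=c_{s_1}\cdots c_{s_r}$ as $s_1<\dots<s_r$ tend to the top of $J$. Naming $F$ and one limit type multiplies the number of isomorphism classes by at most $\aleph_0$. So there are $J\ne J'$ and an isomorphism $f\colon Y_J\to Y_{J'}$ over $F$ that carries $q_J$ to $q_{J'}$. This means that for each tuple $a$ from $Y_J$ we have $ac_{\bar s}\equiv_F f(a)c_{\bar s'}$, for all sufficiently late $\bar s$ in $J$ and $\bar s'$ in $J'$.

For $t\in J$ we have $c_t\equiv c_{t_0}$ over $F_0c_{\bar s}$, and so $f(c_t)\equiv c_{t_0}$ over $F_0c_{\bar s'}$. By Lemma \ref{lem:rec}, $f(c_t)$ enumerates a cell $c_{g(t)}$. Clearly $g\colon J\to J'$ is a bijection. If $t<t'$, then $c_t\equiv c_{t_0}$ over $F_0c_{t'}c_{\bar s}$, and so $f(c_t)\equiv c_{t_0}$ over $F_0c_{g(t')}c_{\bar s'}$. Lemma \ref{lem:rec} now gives $g(t)<g(t')$. Thus $J\cong J'$, a contradiction.
\end{proof}

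The last two lemmas of this section will let us remove strands from $M$.

\begin{lemma}\label{lem:remove}
Let $\CC_1,\dots,\CC_m$ be strands of $M$ with pairwise disjoint unions, and obtain $N$ by deleting all but $r$ cells of each. If $N$ is order-cellular, then so is $M$.
\end{lemma}
\begin{proof}
Take a partition of $N$ whose finite part contains the retained cells. It suffices to show that each of its strands $\DD$ is a strand of $M$. If $W\subseteq M$ has size less than $r$, then one move in each $\CC_i$ takes $W$ into $N$ while fixing $\bigcup\DD$ pointwise. So the condition in Definition \ref{def:strand} for $W$ follows from the condition for its image.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Given finitely many strict $k$-strands of $M$, there are finitely many strict $k$-strands with pairwise disjoint unions whose cells include, as sets, all but finitely many of the given cells.
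\end{lemma}
\begin{proof}
Let $\CC$ and $\DD$ be strict $k$-strands. Call a cell of $\DD$ \emph{inside} if it enumerates a cell of $\CC$, \emph{outside} if it is disjoint from $\bigcup\CC$, and \emph{mixed} otherwise. We show that $\DD$ splits into finitely many convex pieces such that each infinite piece is wholly inside or wholly outside. The lemma then follows by adding the given strands one at a time, keeping only the infinite pieces that are outside all the strands already chosen. Let $E$ be given by Lemma \ref{lem:rec} for $\DD$.

Suppose that there are infinitely many mixed cells. Choose $2r+1$ of them so that no cell of $\CC$ meets two of them, or meets both one of them and $E$. Let $d$ be the middle one, let $W$ be the union of $E$ and the others, and let $c$ be a cell of $\CC$ that meets $d$. Then $c\cap d$ is a proper subset of both $c$ and $d$. Shifting it to an unoccupied cell of $\CC$ turns $d$ into a tuple $u\equiv_Wd$ that meets $d$ but has a different range. This contradicts Lemma \ref{lem:rec}(2).

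If the splitting still does not exist, then some monotone sequence of cells of $\DD$ alternates between inside and outside. We may assume that it is increasing. By the pigeonhole principle, it has inside terms $d<d'$ such that
\begin{itemize}
\item $d$ and $d'$ are obtained from cells of $\CC$ by the same permutation,
\item no cell of $\CC$ contained in $E$ lies between them in the order of $\CC$, and
\item there are $r$ outside terms before $d$, and $r$ more between $d$ and $d'$.
\end{itemize}
Let $W$ be the union of $E$ and these $2r$ outside terms. Then $d\equiv_Wd'$ because $\CC$ is a strand. This again contradicts Lemma \ref{lem:rec}(2).
\end{proof}

\section{Finitely many limit types}\label{sec:finite}

We now generalize the first two examples of the proof sketch.

\begin{proposition}\label{prop:finite}
If $M$ has few substructures and finitely many limit types, then $M$ is order-cellular.
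\end{proposition}

\noindent{\bf For the rest of this section, $M$ is infinite and satisfies these hypotheses.}
\medskip

Call a tuple \emph{short} if it consists of at most $r$ distinct elements. Fix an $\aleph_1$-saturated $\MM\succ M$, a finite $Z\subseteq\MM\bs M$ in which every limit type of length at most $r$ is realized, and a finite $F\subseteq M$ over which these types are distinct. By Lemma \ref{lem:far}, there is a finite $G$ with $F\subseteq G\subseteq M$ such that, for each short tuple $y$ from $(M\bs G)\cup Z$, the type $\tp(y/F)$ extends to a limit type. This extension is unique. Let $y^*$ be a realization of it in $Z$, chosen to depend only on $\tp(y/F)$. We will enlarge $G$ twice below.

\begin{definition}
For disjoint finite $a\subseteq M\bs F$ and $b\subseteq M\bs G$, write $a\pre b$ if $y\equiv_{Fa}y^*$ for every short tuple $y$ from $bZ$.
\end{definition}

Informally, $b$ looks as though it lies far beyond $a$.

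\begin{lemma}\label{lem:pre}\leavevmode
\begin{enumerate}
\item If $a\pre b$, then the same holds for subsets of $a$ and $b$.
\item Suppose that $a\pre b$, $a'\equiv_{FZ}a$, $b'\equiv_{FZ}b$, and $b'\subseteq M\bs G$. Then $a'\pre b'$ if and only if $a'b'\equiv_{FZ}ab$.
\item Suppose that $b,c\subseteq M\bs G$ and $b\pre c$. Then $a\pre bc$ if and only if $a\pre b$ and $ab\pre c$.
\item For each finite $a\subseteq M\bs F$ there is a finite $G(a)\supseteq Ga$ such that $a\pre b$ for all finite $b\subseteq M\bs G(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is immediate. For (2), let $y$ and $y'$ be corresponding short tuples from $bZ$ and $b'Z$. Then $(y')^*=y^*$ and $a'y^*\equiv_Fay^*\equiv_Fay$. So $a'\pre b'$ holds exactly when $a'y'\equiv_Fay$ for all such pairs. As arities are at most $r$, this says that $a'b'\equiv_{FZ}ab$.

For (3), we may assume $a\pre b$ by (1). Consider a short tuple $b_0y$, with $b_0$ from $b$ and $y$ from $cZ$. As $b\pre c$, we have $b_0y\equiv_Fb_0y^*$, so $(b_0y)^*=(b_0y^*)^*$. As $a\pre b$, it follows that $b_0y^*\equiv_{Fa}(b_0y)^*$. Therefore
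\[b_0y\equiv_{Fa}(b_0y)^*\iff b_0y\equiv_{Fa}b_0y^*.\]
Taken over all such $b_0y$, the left side says that $a\pre bc$ and the right side says that $ab\pre c$.

For (4), apply Lemma \ref{lem:far} with $W=FaZ$. If $b$ avoids the resulting set, then each short $y$ from $bZ$ has the same type over $Fa$ as a realization of some limit type. That limit type extends $\tp(y/F)$, so it is $\tp(y^*/M)$.
\end{proof}

\begin{definition}
A non-empty finite subset of $M\bs G$ is \emph{connected} if it has no partition into non-empty sets $a\pre b$. A sequence $(a_1,\dots,a_m)$ of disjoint finite subsets of $M\bs G$ is \emph{ordered} if $a_1\cdots a_i\pre a_{i+1}\cdots a_m$ for every $i$.
\end{definition}

\begin{lemma}\label{lem:ordered}\leavevmode
\begin{enumerate}
\item The union of two intersecting connected sets is connected.
\item Replacing a term of an ordered sequence by an ordered partition of it gives an ordered sequence. Every finite subset of $M\bs G$ has an ordered partition into connected sets.
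\item If $a,b$ are consecutive terms of an ordered sequence and $b\pre a$, then interchanging them gives an ordered sequence.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma \ref{lem:pre}(1). For the other parts, suppose that $(u,ab,v)$ is ordered and $a\pre b$. Lemma \ref{lem:pre}(3) gives first $a\pre bv$, and then $ua\pre bv$. So $(u,a,b,v)$ is ordered. This proves (3) and the first statement of (2). The second statement of (2) follows by induction on size.
\end{proof}

The relation $\pre$ refers to $Z$, which lies outside $M$. To use it in counting, we put approximations to $Z$ into our substructures. A \emph{marker} is a subset of $M\bs G$ in which the restriction to $F$ of each limit type of length at most $r$ is realized. Fix $\rho\ge1$ such that there are markers of size at most $\rho$ outside every finite set. A sequence $B_0,B_1,\dots$ of finite subsets of $M\bs G$ is \emph{sparse} if $B_j$ avoids $G(B_0\cdots B_i)$ whenever $i<j$. Every connected subset of its union lies in a single $B_i$.

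\begin{lemma}\label{lem:invariant}
Let $F\subseteq Y,Y'\subseteq F\cup(M\bs G)$, and suppose that $Y$ contains infinitely many disjoint markers. Then every isomorphism $f\colon Y\to Y'$ over $F$ preserves types over $FZ$. Hence it preserves $\pre$ and connectedness.
\end{lemma}
\begin{proof}
Let $a$ be a tuple from $Y\bs F$ and $z$ a short tuple from $Z$. There are pairwise disjoint tuples $y_n\equiv_Fz$ in $Y$. For large $n$, Lemma \ref{lem:pre}(4) gives $a\pre y_n$ and $f(a)\pre f(y_n)$. So $az\equiv_Fay_n\equiv_Ff(a)f(y_n)\equiv_Ff(a)z$.
\end{proof}

\begin{lemma}\label{lem:bounded}
After enlarging $G$, the connected sets have bounded size.
\end{lemma}
\begin{proof}
Otherwise there are arbitrarily large connected sets outside every finite set. Choose a sparse sequence $R_0,B_0,R_1,B_1,\dots$ in which each $R_n$ is a marker of size at most $\rho$, each $B_n$ is connected, and $\rho<|B_0|<|B_1|<\cdots$. For $S\subseteq\omega$, let $Y_S$ be the union of $F$, all the $R_n$, and the $B_n$ with $n\in S$. The maximal connected subsets of $Y_S\bs F$ of size greater than $\rho$ are exactly these $B_n$. By Lemma \ref{lem:invariant}, the $Y_S$ are pairwise non-isomorphic over $F$, a contradiction.
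\end{proof}

A \emph{copy} of a connected set is a subset of $M\bs G$ that is isomorphic to it over $FZ$. Copies are connected, by Lemma \ref{lem:pre}(2). Using Lemma \ref{lem:far}, enlarge $G$ once more so that every connected set has copies outside every finite set. From now on $G$ is fixed. The maximal connected sets, which we call \emph{components}, partition $M\bs G$ and have bounded size.

\begin{lemma}\label{lem:commute}
Let $a$ and $b$ be connected, with $a\pre b$ but not $b\pre a$. Then $a$ and $b$ are components, and they are copies of each other.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pre}(2),
\begin{equation}\label{eq:noboth}
\text{no copies $a'$ of $a$ and $b'$ of $b$ satisfy both $a'\pre b'$ and $b'\pre a'$.}
\end{equation}
Suppose that $b$ is not a copy of $a$. Given an infinite $S=\{m_0<m_1<\cdots\}\subseteq\omega$, we build a sparse sequence in stages. At stage $n$ we list some copies of $a$, then a marker $R_n$ of size at most $\rho$, and then a copy $b_n$ of $b$. Let $Y_S$ be the union of $F$ and this sequence. An \emph{$a$-piece} is a maximal connected subset of $Y_S\bs F$ that is a copy of $a$, and \emph{$b$-pieces} are defined likewise. A marker contains at most $\rho$ pieces. So we can choose the number of copies of $a$ at each stage to make exactly $2\rho m_n$ of the $a$-pieces occur in terms before $R_n$.

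For a $b$-piece $b'$, let $\nu(b')$ be the number of $a$-pieces $a'$ with $a'\pre b'$. Each $b'$ lies in some $R_nb_n$. The $a$-pieces in earlier terms are counted, and by \eqref{eq:noboth} those in later terms are not. So $2\rho m_n\le\nu(b')\le2\rho m_n+\rho$. Every $n$ occurs here, so the set of values of $\nu$ determines $S$. By Lemma \ref{lem:invariant}, the $Y_S$ are pairwise non-isomorphic over $F$, a contradiction.

Thus $a$ and $b$ are copies of each other. Suppose that one of them is properly contained in a component $c$. Take a copy $e$ of $a$ with $c\pre e$. As $|e|<|c|$, what we have just proved gives $e\pre c$. Restricting from $c$ to $a$ or $b$ contradicts \eqref{eq:noboth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By Lemma \ref{lem:ordered}(2), any finitely many components can be arranged in an ordered sequence. By compactness, there is a linear order on the set of all components in which every finite increasing sequence is ordered. Enumerate each component so that copies have the same type over $FZ$. Finitely many types occur. Let $\CC=(c_t:t\in I)$ list the components of one type, in increasing order.

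\begin{claim*}
Let $s<t$, and let $W\subseteq M\bs G$ be finite and disjoint from $c_sc_t$. If $T$ is proper, or $W$ contains no member of $\CC$ between $c_s$ and $c_t$, then $c_s^TW\equiv_{FZ}c_t^TW$.
\end{claim*}
\begin{claimproof}
Write $W=uwv$, where the three parts lie in components before $c_s$, between $c_s$ and $c_t$, and after $c_t$. Then $(u,c_s^T,w,v)$ and $(u,w,c_t^T,v)$ are ordered. Take ordered partitions of $c_s^T$ and of $w$ into connected sets. By hypothesis, a part of $c_s^T$ and a part of $w$ cannot be components that are copies of each other. So Lemmas \ref{lem:commute} and \ref{lem:ordered}(3) let us pass each part of $c_s^T$ across each part of $w$. Hence $(u,w,c_s^T,v)$ is ordered. Three applications of Lemma \ref{lem:pre}(2) give $uwc_s^Tv\equiv_{FZ}uwc_t^Tv$.
\end{claimproof}

It remains to allow parameters from $G\bs F$. Choose finite sets $G=G_0\subseteq G_1\subseteq\dots\subseteq G_r$ such that $G_{i+1}\supseteq G(G_i\bs F)$ and each $G_i\bs G$ is a union of components. Let $c_s,c_t$ lie outside $G_r$, and let $W$ and $T$ be as in the Claim, except that now $W\subseteq M$ and $|W|<r$. Then $W$ misses one of the $r$ sets $G_{i+1}\bs G_i$. So $W=W_1W_2$, with $W_1\subseteq G_i$ and $W_2$ disjoint from $G_{i+1}$. The Claim gives $c_s^TW_2\equiv_{FZ}c_t^TW_2$. We also have $(W_1\bs F)\pre c_s^TW_2$ and $(W_1\bs F)\pre c_t^TW_2$. Lemma \ref{lem:pre}(2) now yields $c_s^T\equiv_Wc_t^T$.

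So every infinite convex subfamily of $\CC$ that avoids $G_r$ is a strand of $M$. Finitely many disjoint such strands cover all but finitely many components.
\end{proof}

\section{Wide ultrafilters}\label{sec:wide}

We next locate the strands of a structure that may have infinitely many limit types. An ultrafilter $\UU$ on $M^k$ is \emph{free} if it contains the set of tuples with distinct entries and, for each $m\in M$, the set of tuples that omit $m$. We call $k$ its \emph{length}. The limit types of $M$ are exactly the average types over $M$ of free ultrafilters.

\begin{definition}
A free ultrafilter $\UU$ is \emph{wide} if, for every $A\in\UU$ and $n\in\omega$, there is an atomic or negated atomic formula over $M$ that fails $\UU$-almost everywhere, but holds of $n$ pairwise disjoint members of $A$.
\end{definition}

This is a local way of denying the condition of uniformly bounded arrays from \cite{LT}. A wide ultrafilter of a substructure of $M$ generates a wide ultrafilter of $M$.

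\begin{lemma}\label{lem:wide}\leavevmode
\begin{enumerate}
\item The wide ultrafilters form a closed subset of the space of ultrafilters on $M^k$.
\item If there are none, then $M$ has finitely many limit types of length $k$.
\item If a substructure of $M$ has a strict $k$-strand, then $M$ has a wide ultrafilter of length $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The free ultrafilters form a closed set. Suppose that $A$ and $n$ witness that a free $\UU$ is not wide. If an atomic or negated atomic formula fails $\UU$-almost everywhere, then some finite set meets all its realizations in $A$. So every free ultrafilter containing $A$ has the same average type as $\UU$, and is not wide. This proves (1), and (2) follows by compactness.

For (3), let $\UU$ be a non-principal ultrafilter containing the set of cells. Given $A\in\UU$ and $n$, choose $t_{-r}<\dots<t_r$ so that $A$ contains $n$ cells with indices in $(t_{-1},t_1)$ and $n$ cells with indices in $(t_1,t_2)$. Over the set $W$ of Lemma \ref{lem:rec}(2), each group realizes a single type, and the two types differ. An atomic formula separates them, and either it or its negation fails $\UU$-almost everywhere.
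\end{proof}

The following lemma is how we bring Proposition \ref{prop:finite} to bear.

\begin{lemma}\label{lem:thin}
Let $F\subseteq M$ be finite. For each $n$, let $d_n$ be an $\ell$-tuple and $P_n$ a set of $n$ $k$-tuples from $M$. There is a substructure $X\supseteq F$ with finitely many limit types such that, for every $m$, there is $n\ge m$ for which $X$ contains $d_n$ and $m$ members of $P_n$. Likewise, if only the $d_n$ are given, there is such an $X$ containing $d_n$ for infinitely many $n$.
\end{lemma}
\begin{proof}
Let $\MM\succ M$ be $\aleph_1$-saturated. By Ramsey's theorem and compactness, there is a complete type $q(y,x_1,x_2,\dots)$ over $\MM$ with two properties. It says that $(x_i)$ is order indiscernible over $\MM y$. And each finite part of it is satisfied, for arbitrarily large $n$, by $d_n$ followed by distinct members of $P_n$. Let $q_m$ be its restriction to $y,x_1,\dots,x_m$. For $i=1,\dots,r$, let $Y_i$ realize $q_r$ over $MY_1\cdots Y_{i-1}$, and put $Y=Y_1\cdots Y_r$.

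For $m\ge r$, recursively choose $B_m$ to consist of some $d_n$ and $m$ members of $P_n$, with $n\ge m$, so that $B_m$ realizes $q_m$ over $W_mY$. Here $W_m=FB_r\cdots B_{m-1}$. Let $X=\bigcup_mW_m$.

Consider a tuple $v$ of length at most $r$ from $X\bs W_m$. Split it into parts lying in $B_{m_1},\dots,B_{m_j}$, where $m_1>\dots>m_j\ge m$ and $j\le r$. Each part involves at most $r$ of the $x_i$. By indiscernibility, the first part has the same type over $W_{m_1}$ as a tuple from $Y_1$, the second has the same type over $W_{m_2}Y_1$ as a tuple from $Y_2$, and so on. Replacing the parts in turn, we see that $v$ has the same type over $W_m$ as a tuple from $Y$. Hence each limit type of $X$ of length at most $r$ is realized in the finite set $Y$.

For the last statement, omit the variables $x_i$.
\end{proof}

\noindent{\bf For the rest of this section, $M$ has few substructures and no wide ultrafilter of length less than $k$, and $\UU$ is a wide ultrafilter of length $k$.}
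\medskip

By Proposition \ref{prop:finite}, every $X$ produced by Lemma \ref{lem:thin} is order-cellular.

\begin{lemma}\label{lem:shape}
Let $X\subseteq M$ have a fixed order-cellular partition, and let $(c_n)$ be a sequence of pairwise disjoint $k$-tuples of distinct elements of $X$. After passing to a subsequence, no cell meets two terms, and one of the following holds.
\begin{enumerate}
\item For each finite $W\subseteq X$, all terms $c_n$ such that no cell meets both $c_n$ and $W$ have the same type over $W$.
\item After re-enumerating and possibly reversing one strict $k$-strand of $X$, the $c_n$ form an increasing sequence of its cells.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that the $c_n$ avoid the finite part, that no cell meets two of them, and that they agree on the following data: which strand each entry belongs to, its position in its cell, and which entries share a cell. If they contain no whole cell of a strict strand, then (1) holds by Lemma \ref{lem:move}. Otherwise that cell has at least $k$ elements, by Lemma \ref{lem:wide}(3). So each $c_n$ enumerates such a cell, and a monotone subsequence gives (2).
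\end{proof}

Fix an $\aleph_1$-saturated $\MM\succ M$, and let $p$ be the average type of $\UU$ over $\MM$. Choose $z_0,z_1,\dots$ such that each $z_i$ realizes $p$ over $Mz_{i+1}z_{i+2}\cdots$. This sequence is order indiscernible over $M$. Put $Z=z_1z_2\cdots$. By indiscernibility, for finite $W\subseteq M$ the set $\{u\in M^k:u\equiv_{WZ}z_0\}$ is defined by a single formula, and so it lies in $\UU$.

Say that a sequence $(c_n)$ from $M^k$ \emph{converges} if, for each finite $W\subseteq M$, we have $c_n\equiv_{WZ}z_0$ for all large $n$. A convergent sequence has a pairwise disjoint subsequence. By induction on $m$, it satisfies
\begin{equation}\label{eq:conv}
c_{n_1}\cdots c_{n_m}\equiv_Wz_1\cdots z_m
\end{equation}
whenever $n_1$ is large enough in terms of $W$ and $m$, and each later $n_i$ is large enough in terms of the previous ones.

\begin{lemma}\label{lem:asym}
There are a finite $F\subseteq M$ and a formula $\theta$ over $F$ such that, writing $x\prec y$ for $\theta(x,y,z_2,\dots,z_m)$, we have $z_0\prec z_1$ and $z_1\not\prec z_0$.
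\end{lemma}
\begin{proof}
Write $M$ as an increasing union of finite sets $W_n$. As $\UU$ is wide, there are formulas $\theta_n(x,d_n)\notin p$, with $d_n\in M^r$, and sets $P_n$ of $n$ pairwise disjoint tuples $u\equiv_{W_nZ}z_0$ from $M$ that satisfy $\theta_n(x,d_n)$. Take $X$ from Lemma \ref{lem:thin}, and fix an order-cellular partition of it. Its cells have bounded size. So, for infinitely many $n$, $X$ contains $d_n$ and some $c_n\in P_n$ such that no cell meets both.

The sequence $(c_n)$ converges. Apply Lemma \ref{lem:shape} to a disjoint subsequence. For fixed $n$ and large $n'$ we have $\theta_n(c_n,d_n)$ and $\neg\theta_n(c_{n'},d_n)$, so (1) fails and (2) holds. By Lemmas \ref{lem:move} and \ref{lem:rec}, the subsequence is order indiscernible, but not totally indiscernible, over some finite $E\subseteq M$. By \eqref{eq:conv}, the same is true of $(z_i)$.

So some formula over $E$ holds of an initial segment of $(z_i)$, and fails when two adjacent terms are interchanged. As $p$ is finitely satisfiable in $M$, the terms before these two can be replaced, starting from the first, by tuples from $M$. Shifting indices gives $\theta$.
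\end{proof}

\begin{proposition}\label{prop:strand}
There is a strict $k$-strand of $M$ such that $\UU$-almost every tuple enumerates one of its cells.
\end{proposition}
\begin{proof}
Take $F$ and $\prec$ from Lemma \ref{lem:asym}. Let $H$ be the group of $\pi\in Sym(k)$ with $\pi(z_0)\equiv_{MZ}z_0$. Enlarge $F$ so that $\pi(z_0)\not\equiv_{FZ}z_0$ for all $\pi\notin H$. Put $A=\{u\in M^k:u\equiv_{FZ}z_0\}$, and for $c\in A$ put
\[D(c)=\{u\in A:u\cap c=\emptyset\text{ and }c\prec u\}.\]
Each $c\in A$ satisfies $c\prec z_1$ and $z_1\not\prec c$. By indiscernibility $c\prec z_0$, and so $D(c)\in\UU$. We will find $c$ such that $D=D(c)$ has the following properties.
\begin{enumerate}
\item[(a)] The ranges of any two members of $D$ are equal or disjoint.
\item[(b)] On members of $D$ with different ranges, $\prec$ depends only on the ranges, and it orders them linearly.
\item[(c)] If $u\prec u'$ are disjoint members of $D$, $T\subseteq[k]$, and $W\subseteq M\bs uu'$ has size less than $r$, then $u^T\equiv_W(u')^T$, unless $T=[k]$ and $W$ contains some $v\in D$ with $u\prec v\prec u'$.
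\end{enumerate}
This suffices. Choosing one member of $D$ with each range gives a strand. Some set in $\UU$ consists of its cells, all re-enumerated by the same permutation. If the strand were symmetric, each atomic formula would have the same truth value on all but at most $r$ members of this set, and $\UU$ would not be wide.

Let $(c_n)$ be a convergent sequence in $A$, and suppose that (a), (b) or (c) fails for every $D(c_n)$. Each failure is witnessed by a bounded number of elements. By Lemma \ref{lem:thin}, there is an order-cellular $X$, with $F\subseteq X\subseteq M$, that contains $c_n$ and such a witness for infinitely many $n$. Restrict to these $n$, and apply Lemma \ref{lem:shape} to a disjoint subsequence. In case (1), a tail of the sequence would be totally indiscernible over $F$, contrary to \eqref{eq:conv} and Lemma \ref{lem:asym}. So we may assume that $c_n=e_{t_n}$, where $(e_t)$ is a strand of $X$ and the $t_n$ increase.

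Let $J$ be the convex hull of the $t_n$. Discarding finitely many terms, we may assume that no $e_t$ with $t\in J$ meets $F$. The family $(e_t:t\in J)$, followed by $z_1,z_2,\dots$, is a strand of the structure $X\cup Z$. Indeed, by \eqref{eq:conv}, in any instance of Definition \ref{def:strand} we can replace the finitely many $z_i$ involved by late terms $c_n$. In particular, $e_t\equiv_{FZ}z_0$ for all $t\in J$. It also follows that for $s<t$ in $J$ we have $e_se_t\equiv e_sz_1$ over $Fz_2\cdots z_m$, and so
\begin{equation}\label{eq:order}
e_s\prec e_t\quad\text{and}\quad e_t\not\prec e_s.
\end{equation}

\begin{claim*}
If $t\in J$ and $\pi\in H$, then permuting $e_t$ by $\pi$ and fixing all other elements is an automorphism of $X\cup Z$.
\end{claim*}
\begin{claimproof}
Let $W\subseteq X\cup Z$ be finite and disjoint from $e_t$. Shift the parts of $W$ in cells after $e_t$ into $Z$, preserving their order, and call the result $W'$. For all large $n$, a move gives $e_tW\equiv c_nW'$, and convergence gives $c_n\equiv_{W'}z_0$. As $\pi(z_0)\equiv_{W'}z_0$, we obtain $\pi(e_t)\equiv_We_t$.
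\end{claimproof}

Now fix $n$, and let $u\in D(c_n)\cap X^k$. Since $c_n\prec u$ and $z_1\not\prec u$, the cells $c_n$ and $z_1$ have different types over $Fuz_2\cdots z_m$. So this set contains a cell strictly between them, which must be the range of $u$. Thus $u=\pi(e_t)$ for some $t>t_n$ in $J$, and $\pi\in H$ because $u\in A$. Conversely, all such tuples lie in $D(c_n)$, by \eqref{eq:order} and the Claim. Hence
\[D(c_n)\cap X^k=\{\pi(e_t):t\in J,\ t>t_n,\ \pi\in H\}.\]
These $e_t$ form a strand of $X$. By \eqref{eq:order} and the Claim, no failure of (a), (b) or (c) for $D(c_n)$ is witnessed inside $X$. This contradicts the choice of $X$.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Removing strands}

\begin{proposition}\label{prop:oc}
If $M$ has few substructures, then $M$ is order-cellular.
\end{proposition}
\begin{proof}
By downward induction on $k\le r+1$, we prove this for all $M$ with no wide ultrafilter of length less than $k$. The case $k=1$ is the proposition. The case $k=r+1$ follows from Lemma \ref{lem:wide}(2) and Proposition \ref{prop:finite}.

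Let $k\le r$. By Proposition \ref{prop:strand}, Lemma \ref{lem:wide}(1), and compactness, there are finitely many strict $k$-strands such that every wide ultrafilter of length $k$ contains the set $D$ of enumerations of their cells. Free ultrafilters contain no finite sets, so by Lemma \ref{lem:disjoint} we may take these strands to have disjoint unions. Obtain $N$ by deleting all but $r$ cells from each. As $D\cap N^k$ is finite, $N$ has no wide ultrafilter of length $k$. It also has none of smaller length, and it has few substructures. By induction $N$ is order-cellular, and by Lemma \ref{lem:remove} so is $M$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main2}
Let $M$ be a countable structure in a finite relational language. The following are equivalent.
\begin{enumerate}
\item $M$ has countably many substructures, up to isomorphism.
\item $M$ has fewer than $\cont$ substructures, up to isomorphism.
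\item $M$ has an order-cellular partition in which every strand has a slender index order.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Proposition \ref{prop:upper}. Assume (2). By Proposition \ref{prop:oc}, $M$ is order-cellular. Its strict strands have slender index orders by Proposition \ref{prop:slender}, and its symmetric strands may be re-indexed by $\omega$.
\end{proof}

By Lemma \ref{lem:rec}, the cells of a strict strand have at most $r/2$ elements, and Example \ref{ex:pairs} shows that this is sharp. So strict strands consist of singletons in arities two and three, and ordered families of longer tuples first appear in arity four. A strict strand also gives an atomic formula with the order property. Thus for atomically stable $M$ we recover the theorem of Laskowski and Mayer \cite{LM}.

\begin{corollary}\label{cor:hyper2}
Up to isomorphism, a countable uniform hypergraph has countably many induced subhypergraphs if it is cellular, and $\cont$ otherwise.
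\end{corollary}
\begin{proof}
It suffices to show that a uniform hypergraph has no strict strand. In a strict strand, there would be cells $c_s,c_t$ and a set $W$ disjoint from them such that $c_s\cup W$ is an edge and $c_t\cup W$ is not. But some move takes the set $c_s\cup W$ onto the set $c_t\cup W$: it matches the whole cells in increasing order and fixes everything else. This contradicts Lemma \ref{lem:move}.
\end{proof}

\begin{corollary}\label{cor:bounded}
Theorem \ref{thm:main2} holds for every relational language of bounded arity.
\end{corollary}
\begin{proof}
The proof of Proposition \ref{prop:upper} does not use finiteness of the language. So assume (2), and let $r$ bound the arities. If $M$ realizes finitely many types of $r$-tuples, then it is quantifier-free interdefinable with its reduct to a finite language, and the theorem applies.

Otherwise there are pairwise non-isomorphic substructures $A_0,A_1,\dots$ of the same size, at most $r$. By the $\Delta$-system lemma, we may assume that any two intersect in the same set. For $S\subseteq\omega$, put $Y_S=\bigcup_{n\in S}A_n$. For $|S|\le r$, the number of $m$ such that $A_m$ embeds in $Y_S$ is bounded independently of $S$.

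By Ramsey's theorem, pass to a subsequence on which, for $|S|\le r$ and $m\notin S$, whether $A_m$ embeds in $Y_S$ depends only on $|S|$ and the position of $m$ relative to $S$. It then never does, since otherwise a set $S$ with large gaps would violate the bound. So, for every $S$, the structure $A_m$ embeds in $Y_S$ exactly when $m\in S$. This gives $\cont$ non-isomorphic substructures, contrary to (2).
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:main2} fails when arities are unbounded. For example, take $M=\{a_n:n\in\omega\}$, with a relation $R_n$ for each $n$ that holds only of $(a_0,\dots,a_n)$. This structure has no strands. Yet a substructure is determined by the length of the initial segment it contains and the number of its other points. We do not know whether the numerical part of the theorem survives.

\begin{question}
Does every countable structure in a countable relational language have either countably many or $\cont$ substructures, up to isomorphism?
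\end{question}

One may also count substructures up to bi-embeddability. The second example of the proof sketch then ceases to be an obstruction, since any two substructures with infinitely many points of each color embed in each other. So a larger class than the order-cellular structures will be needed.

\begin{problem}
Characterize the countable structures in a finite relational language that have countably many substructures up to bi-embeddability.
\end{problem}

\end{document}
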